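# Uniform error bounds for the rescaled spectrum of gravitational waves in braneworld

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the primordial gravitational waves on a Randall–Sundrum brane whose Hubble rate decreases from $H_i$ to $H_f$. Kobayashi and Tanaka found numerically that their spectrum is close to a rescaled four-dimensional one, and left the reason open. We prove this mapping formula with an error bound. The logarithm of the ratio of the two spectra is at most a universal constant times $\ln^2(H_i/H_f)$ for a small change of any shape. For slow-roll inflation of any duration it is at most a universal constant times $\int\epsilon^2dN$. Both bounds hold at every wavenumber and every energy scale, with all Kaluza–Klein modes included. We also construct a four-dimensional universe whose spectrum brackets the five-dimensional one within fully explicit factors.

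## I. Introduction

In the Randall–Sundrum type II model our universe is a brane in a five-dimensional anti-de Sitter bulk, and four-dimensional gravity is recovered at low energies although the extra dimension is infinite [1,2]. Gravitational waves from inflation probe this model at high energies. They are hard to compute, because a change of the Hubble rate mixes the massless graviton with a continuum of Kaluza–Klein (KK) modes.

The problem is separable for a de Sitter brane [3], and an instantaneous transition to a Minkowski brane was treated in Ref. [4]. Kobayashi, Kudoh and Tanaka [5] joined two de Sitter branes and expanded to second order in the jump $\delta H$, for wavenumbers with $k/aH\ll H/\delta H$. They found that a simple rescaling of the four-dimensional spectrum is correct to first order. Kobayashi and Tanaka [6] then computed eight smooth transitions numerically and found agreement at the percent level or better. They explained this for very long and very short wavelengths, but not for the modes that leave the horizon during the transition.

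Related work has treated the evolution after inflation numerically [7], the low-energy expansion [8], and mode coupling in an instantaneous KK basis [9]. Slow-roll amplitudes beyond the leading order have been based on the junction model or on an ansatz [10]. We know of no bound on the error of the rescaling. Perturbation theory does not readily give one, since the losses to the KK modes and the gains from them are separately of order unity at short wavelengths [5,6].

In this paper we derive such a bound without expanding the five-dimensional solution. We construct an energy for the backward-evolved modes that can grow only at second order in the variation of $H$. This limits the spectrum from above, and the uncertainty principle then limits it from below. The backward Wronskian method is that of Refs. [4–6]. We combine it with the Lewis invariant of a time-dependent oscillator [11] and with energy estimates on hyperboloids, a standard tool for the Klein–Gordon equation [12].

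Section II recalls the de Sitter result and the mapping formula. In Sec. III we derive an exact energy identity, and in Sec. IV we obtain from it our main results, Eqs. (29) and (36). Section V contains a discussion.

## II. Gravitational waves in inflationary braneworld

### A. Pure de Sitter brane

The bulk consists of two copies of the region $z>\ell/a$ of the metric $(\ell^2/z^2)(-dt^2+d\mathbf x^2+dz^2)$, where $a$ is the scale factor on the brane. For each polarization and each wavenumber $k>0$, a real tensor amplitude normalized as in Ref. [6] has the action

$$S=\ell^3\int\frac{dt\,dz}{z^3}\left(\phi_t^2-\phi_z^2-k^2\phi^2\right).\tag{1}$$

Coordinate subscripts denote derivatives. Free variation at the brane gives the Neumann condition. The spectrum is $\mathcal P=k^3\langle\phi^2\rangle/\pi^2M_5^3$, evaluated on the brane at late times, and $M_{\rm Pl}^2=\ell M_5^3$.

In the coordinates

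$$t=t_0-\rho\cosh\xi,\qquad z=\rho\sinh\xi,\tag{2}$$

a de Sitter brane sits at $\sinh\xi=\ell H$. There is one zero mode, independent of $\xi$, and a KK continuum. The de Sitter invariant vacuum is defined by the mode functions that behave as $\rho e^{ik\rho}$ at large $\rho$. Its spectrum is [3]

$$\mathcal P=\frac{2}{M_{\rm Pl}^2}\left(\frac{HC(\ell H)}{2\pi}\right)^2,\qquad C^{-2}(\sinh\xi)=2I(\xi)\sinh^2\xi,\qquad I(\xi)=\int_\xi^\infty\frac{d\xi'}{\sinh^3\xi'}.\tag{3}$$

We will need the function $f(\xi):=I\sinh^3\xi$. As shown in Appendix A,

$$0<f<\tfrac13,\qquad 0<f'<\tfrac12,\qquad \tfrac13\tanh\xi<f<\tfrac12\tanh\xi.\tag{4}$$

Consequently

$$\lambda:=\frac{d\ln(HC)}{d\ln H}=\frac{\tanh\xi}{2f}\tag{5}$$

lies between $1$ and $3/2$, and $d\ln\lambda/d\ln H=\cosh^{-2}\xi-2\lambda f'$ is bounded.

### B. The mapping formula

We take the setup of Ref. [6]. The Hubble rate is a smooth function of the conformal time $\eta<0$, equal to $H_i$ at early times and to $H_f>0$ at late times. The initial state is the de Sitter invariant vacuum. We assume only that $H$ does not increase, which is the null energy condition on the brane. We write

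$$\Delta:=\ln(H_i/H_f),\qquad N:=\ln a,\qquad \epsilon:=-d\ln H/dN.$$

Let $\mathcal P_{\rm 4D}$ be the spectrum of four-dimensional general relativity with the same $H(\eta)$. The rescaled spectrum of Refs. [5,6] is defined by

$$\mathcal P_{\rm 4D}=\frac{2}{M_{\rm Pl}^2}\left(\frac{h_k}{2\pi}\right)^2\quad\mapsto\quad\mathcal P_{\rm res}=\frac{2}{M_{\rm Pl}^2}\left(\frac{h_kC(\ell h_k)}{2\pi}\right)^2.\tag{6}$$

Our aim is to bound $\ln(\mathcal P/\mathcal P_{\rm res})$. In all estimates, the constants implied by $O(\cdot)$ are pure numbers, independent of $k$, $\ell$ and the function $H(\eta)$.

## III. Formulation

### A. An effective four-dimensional universe

We use the coordinates (2) of the *final* de Sitter phase throughout, so that the brane reaches $\rho=0$ at $\eta=0$. Put $\sinh\xi_H:=\ell H$. Along the brane $dt=\cosh\xi_H\,d\eta$ and $dz=-\sinh\xi_H\,d\eta$. Its trajectory $\xi=\xi_b(\rho)$ is therefore given by

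$$\rho^2=\int_\eta^0e^{\xi_H}d\eta'\int_\eta^0e^{-\xi_H}d\eta',\qquad \sinh\xi_b=\frac{\ell}{a\rho}.\tag{7}$$

We define an effective universe with conformal time $-\rho$ and scale factor

$$\tilde a:=\frac{\ell\sqrt{2I(\xi_b)}}{\rho}=\frac{a}{C(\ell/a\rho)}.\tag{8}$$

Let $x:=k\rho$ and $n:=\ln x$, and let a dot denote $d/dn$. Note that $n$ increases toward the past. With $f_b:=f(\xi_b)$ we have

$$\tau:=\dot\xi_b=\tanh(\xi_H-\xi_b),\qquad \frac{d|\eta|}{d\rho}=\sqrt{1-\tau^2},\qquad \sigma:=\frac{\tau}{f_b},\qquad \beta:=-\frac{\dot{\tilde a}}{\tilde a}=1+\frac\sigma2.\tag{9}$$

Differentiation gives

$$\dot\sigma=(1-\tau^2)\left(\dot\xi_H/f_b-\sigma\right)-f_b'\sigma^2.\tag{10}$$

In the final phase $\sigma=0$. Since $\dot\xi_H\ge0$, it follows that $\sigma\ge0$ always. In the far past $\sigma=O(1/\rho)$ for any fixed background, and $\xi_b\to\xi_H$.

Equations (4) and (10) also give

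$$u:=\tfrac12\left(\dot\sigma+\sigma+\tfrac12\sigma^2\right)=\frac{1-\tau^2}{2f_b}\dot\xi_H+\tfrac12\sigma\tau^2+\tfrac12\left(\tfrac12-f_b'\right)\sigma^2\ \ge 0.\tag{11}$$

The function $1/\tilde a$ obeys $\rho^2(1/\tilde a)_{\rho\rho}=u/\tilde a$, so it is convex in $\rho$. Its slope is the Hubble rate of the effective universe, which runs monotonically between $\tilde H_f$ and $\tilde H_i$, where $\tilde H_{i,f}:=H_{i,f}C(\ell H_{i,f})$. We define

$$r:=\tilde H_i/\tilde H_f-1\ \le\ e^{3\Delta/2}-1.$$

The departure from de Sitter will be measured by

$$\mathcal J:=\int(\dot\sigma^2+\sigma^2)\,dn=\int(\dot\sigma\pm\sigma)^2dn.$$

When $\sigma$ is small, Eq. (4) gives $f(\xi_H)=f_b[1+O(\sigma)]$ and $|dN/dn|=1+\tau\coth\xi_b=1+O(\sigma)$. Equation (10) then reads $\dot\sigma+\sigma=2\lambda\epsilon[1+O(\sigma)]+O(\sigma^2)$. The triangle inequality in $L^2(dn)$ yields

$$\mathcal J=4\left[1+O(\sup\sigma)\right]\int\lambda^2\epsilon^2dN.\tag{12}$$

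### B. Basic equations

We replace $\xi$ by $m:=I(\xi)/I(\xi_b)\in(0,1]$, which fixes the brane at $m=1$. With $D:=m\partial_m$ we have $\partial_\xi=-D/f$ and $\rho\partial_\rho|_\xi=\partial_n+\sigma D$. At fixed $m$, $\dot\xi=\sigma f$. In terms of $y:=\sqrt{k\ell}\,\tilde a\phi$, the action (1) becomes

$$S=\int\frac{dn}{2x}\left[\|\dot y+\beta y+\sigma Dy\|^2-\|Dy/f\|^2-x^2\|y\|^2\right].\tag{13}$$

Here $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(dm)$. The momentum is $p=(\dot y+\beta y+\sigma Dy)/x$.

Let $y_0$ and $p_0$ be the averages of $y$ and $p$ over $m$. These describe the zero mode. For the KK part we use the canonical pair

$$\chi:=y-y_0,\qquad \Pi:=p-p_0-\chi/x,$$

both of which have zero average. Write $\chi_b:=\chi|_{m=1}$ and $A:=D+\frac12$. Integration by parts gives $(1,A\chi)=\chi_b$ and $(\chi,A\chi)=\chi_b^2/2$. The time-dependent shift in $\Pi$ adds $-\|\chi\|^2/2x$ to the Hamiltonian, which becomes

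$$\begin{aligned}\mathcal H&=\mathcal H_0+xE_1,\qquad \mathcal H_0=\frac x2(p_0^2+y_0^2)-\beta p_0y_0,\\ E_1&=\frac12\left(\|\Pi\|^2+\|\chi\|^2\right)+\frac{W}{2x^2}-\frac\sigma x\left[(\Pi,A\chi)+p_0\chi_b\right],\end{aligned}\tag{14}$$

with

$$W:=\|D\chi/f\|^2-2\|\chi\|^2-\sigma\chi_b^2.\tag{15}$$

No approximation has been made. The part $\mathcal H_0$ describes gravitational waves in the four-dimensional universe (8).

We now bound $W$ from below. We have $\|D\chi\|^2=\|A\chi\|^2-\frac12\chi_b^2+\frac14\|\chi\|^2$, and the Schwarz inequality gives $\chi_b^2\le\|A\chi\|^2$. The explicit time derivative of $W$ is

$$\partial_nW=-2\sigma\int_0^1 f'f^{-2}(D\chi)^2dm-\dot\sigma\chi_b^2\ \le\ -\dot\sigma\chi_b^2,$$

and $-\dot\sigma\le\sigma+\sigma^2/2$ by Eq. (11). Using $f^{-2}>9$, we obtain for $\sigma<9/2$

$$\begin{aligned}W&\ge\left(\tfrac92-\sigma\right)\|A\chi\|^2+\tfrac14\|\chi\|^2,\\ W-\tfrac12\partial_nW&\ge\gamma\|A\chi\|^2,\qquad \gamma:=\tfrac92-\tfrac32\sigma-\tfrac14\sigma^2.\end{aligned}\tag{16}$$

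### C. The effective spectrum

Let $(y_0,p_0)=(F,w)$ be the positive-frequency solution for $\mathcal H_0$ alone. It satisfies

$$w_{xx}+\left(1-\frac{u}{x^2}\right)w=0,\qquad F=\frac{\beta w-\dot w}{x},\qquad {\rm Im}(F^*w)=1,\tag{17}$$

with $g:=we^{-ix}\to1$ as $x\to\infty$. Equivalently,

$$g=1+\int_x^\infty\frac{e^{2i(x'-x)}-1}{2i}\,\frac{ug}{x'^2}\,dx',\qquad g_x=-\int_x^\infty e^{2i(x'-x)}\frac{ug}{x'^2}\,dx'.\tag{18}$$

In the final phase $F\to g(0)/x$. The spectrum of the effective universe is thus

$$\mathcal P_{\rm eff}=\frac{2}{M_{\rm Pl}^2}\left(\frac{\tilde H_f|g(0)|}{2\pi}\right)^2.\tag{19}$$

The kernel of the first equation in (18) has modulus at most $\min(1,x'-x)$, and $u\ge0$. Iteration therefore gives $|g|\le g_0$ and $|\dot g|\le-\dot g_0$, where $g_0\ge1$ solves $\rho^2(g_0)_{\rho\rho}=ug_0$ with $g_0(\infty)=1$. The Wronskian of $g_0$ and $1/\tilde a$ is constant, so that $\beta g_0-\dot g_0=\tilde H_i\rho\tilde a\le1+r$. Hence

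$$\begin{gathered}|g|\le g_0\le1+r,\qquad |\dot g|\le r,\qquad \sigma\le\sigma g_0\le2r,\\ \int u\,dn\le r,\qquad \int\sigma\,dn=2\ln(1+r).\end{gathered}\tag{20}$$

The bound on $\int u\,dn$ follows by integrating the equation for $1/\tilde a$ and using $1/\tilde a\ge\tilde H_f\rho$.

### D. Wronskian and uncertainty principle

For any real solution of the five-dimensional problem we write $(y_0,p_0)={\rm Re}[c\,(F,w)]$, that is, $c^*=i(Fp_0-wy_0)$. The quantity $|c|^2/2$ is the Lewis invariant of $\mathcal H_0$. Our energy is

$$E:=\tfrac12|c|^2+E_1.\tag{21}$$

The conserved Wronskian of two solutions $X$ and $Y$ is

$$\omega(X,Y)={\rm Im}(c_Xc_Y^*)+(\chi_X,\Pi_Y)-(\Pi_X,\chi_Y).\tag{22}$$

Each real solution $X$ defines a time-independent operator $\hat X:=\omega(X,\hat\phi)$.

Let $\varphi:=\arg g(0)$. Define $X_1$ and $X_2$ to be the solutions that have $\chi=\Pi=0$ in the final phase, with $c=ie^{-i\varphi}$ and $c=e^{-i\varphi}$, respectively. Both have $E=1/2$ in that phase, and $\omega(X_1,X_2)=1$.

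The solution $X_1$ is the decaying mode that is evolved backward in Ref. [6]. Its operator $\hat X_1={\rm Re}(\hat ce^{i\varphi})$ is the amplitude of the growing zero mode, since $\hat y_0\to|g(0)|\hat X_1/x$. Therefore

$$\frac{\mathcal P}{\mathcal P_{\rm eff}}=2\langle\hat X_1^2\rangle,\qquad \langle\hat X_1^2\rangle\langle\hat X_2^2\rangle\ge\frac14,\tag{23}$$

where the second relation is the uncertainty principle.

In Appendix B we show that the initial vacuum obeys

$$\langle\hat X^2\rangle\le\liminf_{n\to\infty}E[X].\tag{24}$$

Combining Eqs. (23) and (24), we arrive at the following criterion:

$$\liminf_{n\to\infty}E[X_a]\le\tfrac12e^{J}\quad(a=1,2)\qquad\Longrightarrow\qquad e^{-J}\le\frac{\mathcal P}{\mathcal P_{\rm eff}}\le e^{J}.\tag{25}$$

Both sides of the estimate are thus reduced to an upper bound on a classical energy.

### E. Energy identity

Write $E=\mathcal H/x+(|c|^2/2-\mathcal H_0/x)$. Along a solution, the first term changes only through its explicit dependence on $n$. The second term depends only on $y_0$, $p_0$ and $n$. These evolve as under $\mathcal H_0$, except for an extra term $-\sigma\chi_b$ in $\dot y_0$. Since $|c|^2$ is invariant under $\mathcal H_0$, we get

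$$\dot E=\partial_nE_1-\sigma\chi_b\frac{\partial}{\partial y_0}\left(\frac{|c|^2}{2}-\frac{\mathcal H_0}{x}\right).$$

Here $\partial_{y_0}(|c|^2/2)={\rm Re}(-icw)$ and $\partial_{y_0}\mathcal H_0=-{\rm Re}(c\dot w)$. Substituting $w=ge^{ix}$, we obtain the exact identity

$$\dot E=-\frac{W-\frac12\partial_nW}{x^2}-\frac{\dot\sigma-\sigma}{x}(\Pi,A\chi)-\frac{\chi_b}{x}\,{\rm Re}\left\{ce^{ix}\left[(\dot\sigma-\sigma)g+\sigma\dot g\right]\right\}.\tag{26}$$

To estimate the right-hand side, define

$$G:=\|A\chi\|/x,\qquad R^2:=|c|^2+\|\Pi\|^2,\qquad j:=\max(1,|g|)\,|\dot\sigma-\sigma|+\sigma|\dot g|.$$

Because $\Pi$ has zero average, $(\Pi,A\chi)=(\Pi,A\chi-\chi_b)$. Moreover, $\|A\chi-\chi_b\|^2+\chi_b^2=x^2G^2$. The Schwarz inequality and Eq. (16) give

$$\dot E\le-\gamma G^2+jGR.\tag{27}$$

Applying the same argument to Eq. (14), and using Eq. (20), we find for $r<9/4$

$$2E\ge R^2+\|\chi\|^2+\left(\tfrac92-2r\right)G^2-4rGR.\tag{28}$$

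## IV. Analytic results

### A. An explicit bound

Suppose that $8r^2+4r<9$. This holds whenever $H_i/H_f\le3/2$. Then $2\gamma\ge9-6r-2r^2>0$. Minimizing Eq. (28) over $G$ gives

$$2E\ge\kappa R^2,\qquad \kappa:=\frac{9-4r-8r^2}{9-4r}>0.$$

Maximizing Eq. (27) over $G$ then gives

$$\dot E\le\frac{j^2R^2}{4\gamma}\le\frac{j^2}{2\gamma\kappa}E.$$

By Eq. (20), $j\le(1+r)|\dot\sigma-\sigma|+r\sigma$, so that $\int j^2dn\le(1+2r)^2\mathcal J$. Integrating and using the criterion (25), we conclude that *for every $k$ and every $\ell$,*

$$\boxed{\ \left|\ln\frac{\mathcal P}{\mathcal P_{\rm eff}}\right|\le\frac{(1+2r)^2(9-4r)}{(9-6r-2r^2)(9-4r-8r^2)}\,\mathcal J.\ }\tag{29}$$

The right-hand side depends only on the background. For small $r$, Eq. (12) shows that it equals

$$\tfrac49[1+O(r)]\int\lambda^2\epsilon^2dN\ \le\ [1+O(r)]\int\epsilon^2dN.\tag{30}$$

All eight parameter sets of Ref. [6] have $H_i/H_f\le3/2$. For the mildest ones, $\int\epsilon^2dN\le\epsilon_{\max}\Delta\simeq0.02$. For the most violent ones the prefactor in Eq. (29) is too large to be numerically useful.

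### B. Abrupt transitions

The integral $\mathcal J$ diverges as the transition approaches a step. We now remove this dependence on the shape. Let $\Delta$ be small, so that $r=O(\Delta)$.

Since $\dot\sigma-\sigma=2u-2\sigma-\sigma^2/2$, Eq. (20) gives $\int j\,dn=O(r)$. Equations (27) and (28) imply $\dot E\le O(1)\,jE$. Hence $R$ and $G$ are $O(1)$ at all times for both $X_1$ and $X_2$. Let $G_*$ be the supremum of $G$ over time and over the two solutions. Integrating Eq. (27) gives

$$E[X_a]\le\tfrac12+O(r)\,G_*.\tag{31}$$

On the other hand, $\omega(X_1,X_2)=1$ and Eq. (22) require $\sum_a(R_a^2+\|\chi_a\|^2)\ge2$. Inserting this in Eq. (28), we get at every time

$$E[X_1]+E[X_2]\ge1+2(G_1^2+G_2^2)-O(r)\,G_*.$$

Comparison with Eq. (31) shows that $G_*^2\le O(r)G_*$, so $G_*=O(r)$. Thus $E[X_a]\le\frac12+O(r^2)$, and the criterion (25) gives

$$\ln(\mathcal P/\mathcal P_{\rm eff})=O(\Delta^2),\tag{32}$$

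however abrupt the transition is.

### C. Slow-roll inflation of arbitrary duration

Next we let $H_i/H_f$ be arbitrary, and assume $\epsilon\le\epsilon_0$ for a sufficiently small number $\epsilon_0$. At $\sigma=4\epsilon_0$, Eq. (10) gives $\dot\sigma\le-\epsilon_0+O(\epsilon_0^2)<0$. Therefore $\sigma\le4\epsilon_0$ always, and $\dot\sigma$ and $u_*:=\sup u$ are $O(\epsilon_0)$.

Gronwall's inequality applied to Eq. (18), with the kernel bounded by $\min(1,x')$, gives

$$|g|+|\dot g|\le O(1)\max(1,x^{-u_*}).$$

To offset this growth outside the horizon, we reduce the weight of the KK energy there. Define

$$\mu:=\left(\frac{x^2}{1+x^2}\right)^{\alpha/2},\qquad \alpha:=\frac1{50},\qquad E_\mu:=\frac{|c|^2}{2}+\mu E_1-\frac{\dot\mu}{x}(\Pi,\chi).$$

The weight satisfies

$$\dot\mu=\frac{\alpha\mu}{1+x^2},\qquad |\dot\mu-\ddot\mu|\le3\dot\mu,\qquad (1-\mu)x\le2\mu.$$

For $2u_*\le\alpha$ we also have $\mu(1+|g|+|\dot g|)^2=O(1)$. By Eq. (16), $W\ge4x^2G^2$ and $W\ge\|\chi\|^2/4$. For small $\epsilon_0$ it follows that $E_\mu\ge\frac14(|c|^2+\mu\|\Pi\|^2)$.

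Hamilton's equations give

$$\frac{d}{dn}(\Pi,\chi)=x\|\Pi\|^2-x\|\chi\|^2-\frac Wx+\sigma p_0\chi_b,$$

and hence

$$\begin{aligned}\dot E_\mu={}&\mu\dot E-(1-\mu)\sigma\chi_b\,{\rm Re}(-icw)-\frac{\dot\mu\sigma}{x}\left[(\Pi,A\chi)+2p_0\chi_b\right]\\&+\dot\mu\left[-\frac12\|\Pi\|^2+\frac32\|\chi\|^2+\frac{3W}{2x^2}\right]+\frac{\dot\mu-\ddot\mu}{x}(\Pi,\chi).\end{aligned}$$

We use $3\|\Pi\|\|\chi\|/x\le\frac12\|\Pi\|^2+9\|\chi\|^2/2x^2$. The second line is then at most $20\alpha\mu W/x^2=\frac25\mu W/x^2$. It is absorbed by the first term of Eq. (26), because $\partial_nW\le O(\epsilon_0)W$.

Every remaining term contains a factor $G$ and a factor $\sigma$ or $\dot\sigma$. We are left with

$$\begin{aligned}\dot E_\mu&\le-2\mu G^2+O(1)\,\mu\,(|\dot\sigma|+\sigma)\,G\left[\|\Pi\|+(1+|g|+|\dot g|)|c|\right]\\&\le O(1)\,(\dot\sigma^2+\sigma^2)\,E_\mu.\end{aligned}$$

For both $X_1$ and $X_2$, $E_\mu=1/2$ in the final phase and $E_\mu/E\to1$ in the far past. Equations (25) and (12) therefore give

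$$\ln(\mathcal P/\mathcal P_{\rm eff})=O\left(\int\epsilon^2dN\right).\tag{33}$$

### D. Comparison with the rescaled spectrum

It remains to compare the two four-dimensional quantities $\mathcal P_{\rm eff}$ and $\mathcal P_{\rm res}$. We treat the two cases together:

- **(i)** $\Delta\le\epsilon_0$, with $Q:=\Delta^2$.
- **(ii)** $\epsilon\le\epsilon_0$ at all times, with $Q:=\int\epsilon^2dN$.

The function $g$ has no zero for $x>0$, by the Wronskian condition in Eq. (17). The Riccati equation for $q:=\dot g/g$ integrates to

$$q(n)=-\int_n^\infty e^{n-n'}e^{2i(x'-x)}(u-q^2)\,dn',\qquad \ln g(0)=\int\frac{e^{2ix}-1}{2ix}(u-q^2)\,dn.\tag{34}$$

Let $\bar u(n):=\int_n^\infty e^{n-n'}u\,dn'$. Then $\sup\bar u=O(\epsilon_0)$ and $\int\bar u^2dn=O(Q)$. These follow from Eq. (20) in case (i), and from Eq. (12) in case (ii).

The averaging that defines $\bar u$ increases neither the supremum nor the $L^2$ norm. By continuity from $n=\infty$, the first equation in (34) gives $\sup|q|\le2\sup\bar u$, and then $\int|q|^2dn=O(Q)$. With $j_0(x):=\sin x/x$, the second equation becomes

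$$\ln|g(0)|=\int j_0(2k\rho)\,u\,dn+O(Q).$$

We next return to brane variables. Equations (5), (9) and (11) give

$$u\,dn=d\ln(HC)+O(\sigma)\,d\ln H+O(\sigma^2)\,dn,\qquad 0\le1-\frac{|\eta|}{\rho}\le\int_{-\infty}^ne^{n'-n}\tau^2dn'.$$

In both cases $\int\sigma\,d\ln H$ and $\int\sigma^2dn$ are $O(Q)$. Since $|xj_0'(x)|\le2$, replacing $\rho$ by $|\eta|$ in the argument of $j_0$ also costs $O(Q)$.

Define $\mathcal L[Y]:=Y_f+\int j_0(2k|\eta|)\,dY$, where the integral runs toward the past. We have shown the first of the relations

$$\ln\left(\tilde H_f|g(0)|\right)=\mathcal L[\ln(HC)]+O(Q),\qquad \ln h_k=\mathcal L[\ln H]+O(Q).\tag{35}$$

The second is its $\ell\to0$ case, in which $\tilde a=a$ and $\rho=|\eta|$. It is the first-order general slow-roll formula [13], with a bound on the remainder.

Finally, we can write

$$\mathcal L[Y]=Y|_{k|\eta|=1}+\int v\,dY,\qquad |v|\le e^{-|\ln(k|\eta|)|}.$$

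Over a unit interval of $\ln|\eta|$, the change of $\ln H$ is $O(\sqrt Q)$. This is immediate in case (i) and follows from the Schwarz inequality in case (ii). By Sec. II A, the map $\ln H\mapsto\ln(HC)$ has bounded first and second derivatives. Expanding it about $k|\eta|=1$, we see that it commutes with $\mathcal L$ up to $O(Q)$. Equation (35) therefore gives $\ln(\mathcal P_{\rm eff}/\mathcal P_{\rm res})=O(Q)$.

Combining this with Eqs. (32) and (33), we reach our main conclusion. *There are universal constants $\epsilon_0>0$ and $K$ such that, for every non-increasing $H(\eta)$ joining two de Sitter phases, every $k$ and every $\ell$,*

$$\boxed{\ \left|\ln\frac{\mathcal P}{\mathcal P_{\rm res}}\right|\le K\times\begin{cases}\ln^2(H_i/H_f)&\text{if }\ \ln(H_i/H_f)\le\epsilon_0,\\[4pt] \displaystyle\int\epsilon^2dN&\text{if }\ \epsilon\le\epsilon_0\ \text{ at all times}.\end{cases}\ }\tag{36}$$

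As a check, for a small step at $\eta_0$, Eq. (35) gives

$$\ln(\mathcal P/\mathcal P_i)=2\lambda\Delta\left[j_0(2k|\eta_0|)-1\right]+O(\Delta^2),$$

where $\mathcal P_i$ is the spectrum (3) at $H_i$. This agrees with Eq. (4.14) of Ref. [5], and it no longer needs the restriction $k|\eta_0|\Delta\ll1$. Reference [5] also finds a nonzero difference between $\mathcal P$ and $\mathcal P_{\rm res}$ at order $\Delta^2$, so the power in the first line of Eq. (36) is the best one can expect.

## V. Discussion

We have proved the mapping formula of Refs. [5,6] with an error that is quadratic in the variation of the Hubble rate, uniformly in the wavenumber, the energy scale and the shape of the transition. We have also bracketed the five-dimensional spectrum, with explicit constants, by that of the four-dimensional universe (8).

The identity (26) explains the agreement, including at horizon crossing. Inside the horizon, $E$ counts a zero-mode graviton and a slowly moving KK graviton with nearly the same weight. The exchange between them, which can be complete at large $k$, therefore drops out of $\dot E$. What remains is the product of the slow variation $j$ and the KK gradient $G$. The expansion of the bulk slices damps $G$, which leaves an effect of order $j^2$. The uncertainty principle turns the resulting upper bound into a two-sided one.

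The results have several limitations. We assumed that $H$ does not increase, and we did not follow the modes after inflation. We have not evaluated $K$ and $\epsilon_0$, and the value of $\epsilon_0$ allowed by Sec. IV C is small. The explicit bound (29) refers to $\mathcal P_{\rm eff}$ rather than to $\mathcal P_{\rm res}$. Our bounds do not show the additional suppression at $\ell H\ll1$ seen in Refs. [5,6]. Finally, $\int\epsilon^2dN$ extends over the whole history, although one expects only the few e-folds around horizon crossing to matter.

## Appendix A: Properties of $f$

From the definition, $f'=3f\coth\xi-1$. The two functions

$$I-\frac{1}{3\sinh^2\xi\cosh\xi},\qquad \frac{1}{2\sinh^2\xi\cosh\xi}-I$$

vanish at infinity. Their derivatives are $-1/(3\sinh^3\xi\cosh^2\xi)$ and $-1/(2\sinh\xi\cosh^2\xi)$, so both functions are positive. This gives $\frac13\tanh\xi<f<\frac12\tanh\xi$, and hence $0<f'<\frac12$. Since $f$ increases to the limit $1/3$, Eq. (4) follows.

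## Appendix B: The initial vacuum

The initial vacuum is defined in coordinates (2) whose center $t_0$ differs from the final one. We prove Eq. (24) by passing through null surfaces, which do not depend on the center.

We adopt the quantization of Refs. [4–6]: the initial modes form a complete set, and the Wronskian may be evaluated on a surface of constant $\rho$ or of constant $t+z$. We set $k=1$.

For any center and any real bulk solution, define

$$e:=\rho^{-2}\left[\phi_\rho^2+\left(\phi-\frac{\phi_\rho}{\rho}\right)^2+(\rho^{-2}+\rho^{-4})\phi_\xi^2\right],\qquad M:=(1+\rho^{-2})\phi_\rho-\frac\phi\rho.$$

The wave equation implies

$$\partial_\rho\left(\frac{e}{\sinh^3\xi}\right)-\partial_\xi\left(\frac{2M\phi_\xi}{\rho^4\sinh^3\xi}\right)=-\frac{(2\rho^{-5}+6\rho^{-7})\phi_\xi^2}{\sinh^3\xi}\le0.\tag{B1}$$

Fix a point on the brane. The energy on the hyperboloid through it is

$$\mathcal E^{\rm hyp}=\ell^3\int_{\xi_b}^\infty\frac{e\,d\xi}{\sinh^3\xi}=\frac12\left[\|p\|^2+\left\|y-\frac px\right\|^2+(x^{-2}+x^{-4})\left\|\frac{Dy}{f}\right\|^2\right].$$

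The flux through a null line of either family is

$$\ell^3\int\frac{|d\rho|}{z^3}\left[\phi'^2+\left(\phi-\frac{\phi'}{\rho}\right)^2\right]\ge0,$$

where the prime is $d/d\rho$ along the line. For the past-directed ray of constant $t+z$ that leaves our brane point, this flux is

$$\mathcal E^{\rm null}=\ell^3\int\frac{dz}{z^3}\left[e^\xi\phi_z^2+e^{-\xi}\left(\phi-\frac{\phi_z}{b}\right)^2\right],\qquad b:=t_0-t-z,\qquad e^{2\xi}=1+\frac{2z}{b}.\tag{B2}$$

Here $\phi_z$ is the derivative along the ray, and $b$ is constant on it.

Integrate Eq. (B1) over the triangle bounded by the hyperboloid, this ray and a null line of the other family. Sending the last line to infinity gives

$$\mathcal E^{\rm null}\le\mathcal E^{\rm hyp}.\tag{B3}$$

On the ray, $\omega(X,Y)=2\ell^3\int dz\,z^{-3}(XY_z-YX_z)$. The integrand is unchanged when the undifferentiated $X$ and $Y$ are replaced by $X-X_z/b$ and $Y-Y_z/b$. The Schwarz inequality then gives

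$$\omega(X,Y)^2\le4\,\mathcal E^{\rm null}[X]\,\mathcal E^{\rm null}[Y].\tag{B4}$$

We label the two centers by $i$ and $f$, and move the brane point to the far past. The mode expansion of $\hat\phi$ shows that $\langle\hat X^2\rangle$ is the supremum of $|\omega(X,\Phi)|^2$ over normalized packets $\Phi$ of initial positive-frequency modes. It suffices to take packets with a bounded range of KK masses.

Choose the phase of $\Phi$ so that $\omega(X,\Phi)=\omega(X,{\rm Re}\,\Phi)$. Every mode in the packet behaves as $\rho e^{i\rho}$, so orthonormality of the modes in $\xi$ gives $\mathcal E_i^{\rm hyp}[{\rm Re}\,\Phi]\to1/4$. Equations (B3) and (B4) then yield

$$\langle\hat X^2\rangle\le\liminf\mathcal E_i^{\rm null}[X].$$

In this limit $b_i$ and $b_f$ tend to infinity with a fixed difference. The ratio of the two weights $e^\xi$ in Eq. (B2) therefore tends to $1$ uniformly in $z$, and $1/b_i-1/b_f\to0$. Hence $\mathcal E_i^{\rm null}/\mathcal E_f^{\rm null}\to1$.

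Next, $\mathcal E_f^{\rm null}\le\mathcal E_f^{\rm hyp}$ by Eq. (B3). Finally, $\mathcal E_f^{\rm hyp}/E\to1$, because $\sigma\to0$ and $(F,w)\to(-i,1)e^{ix}$ as $x\to\infty$. This proves Eq. (24).
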